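\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathbf D}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
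\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of parabolic systems: a short proof]
{Homogenization of parabolic systems in a bounded domain:
a short proof of the operator error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a bounded domain $\cO\subset\R^d$ with $C^{1,1}$ boundary, let $\cA_\eps$ be
the Dirichlet or Neumann realization of a selfadjoint strongly elliptic system
$b(\D)^*g(\x/\eps)b(\D)$, where $g$ is periodic, bounded and measurable.
Meshkova and Suslina approximated $e^{-\cA_\eps t}$ in the $L_2$-operator norm
with an error of order $\eps(t+\eps^2)^{-1/2}$ and, using a corrector, in the
$(L_2\to H^1)$-norm with an error of order $\eps^{1/2}t^{-3/4}+\eps t^{-1}$.
We give a short self-contained proof of these estimates, including the
exponential decay in $t$, the approximation of fluxes and the interior estimates.
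The exponential is treated as a smooth function of a single resolvent, taken at
a real point that depends on $t$. This resolvent is estimated by testing one
integral inequality. The same argument covers both boundary conditions and all
$\eps>0$.
\end{abstract}

\maketitle

\section*{Introduction}

This note belongs to the quantitative theory of periodic homogenization.
General background can be found in the monographs \cite{BeLP,ZhKO,Sh}.

\subsection*{0.1. The operators.}
Fix a bounded domain $\cO\subset\R^d$ with $C^{1,1}$ boundary. We denote by
$\cA_\eps$, $\eps>0$, the selfadjoint operator $b(\D)^*g(\x/\eps)b(\D)$ in
$L_2(\cO;\C^n)$ with either the Dirichlet or the Neumann condition. The matrix
$g$ is periodic, bounded and positive definite, and no smoothness is required
of it. The first order operator $b(\D)$ has constant coefficients and a symbol
of maximal rank. The effective operator $\cA^0=b(\D)^*g^0b(\D)$ has a constant
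matrix $g^0$ and the same type of boundary condition.

The initial boundary value problem $\partial_t\bu_\eps=-\cA_\eps\bu_\eps$,
$\bu_\eps|_{t=0}=\boldsymbol\varphi$, is solved by
$e^{-\cA_\eps t}\boldsymbol\varphi$. Homogenizing it uniformly in the
$L_2$-data $\boldsymbol\varphi$ therefore means comparing $e^{-\cA_\eps t}$ with
$e^{-\cA^0t}$ in operator norms.

\subsection*{0.2. Operator error estimates. Earlier work.}
In the whole space, Birman and Suslina \cite{BSu} proved by the Floquet--Bloch
method that the resolvents differ by $O(\eps)$ in the $L_2$-operator norm. The
parabolic counterpart is due to Suslina \cite{Su1}. Zhikov and Pastukhova
\cite{ZhPas1,ZhPas2} developed another method, based on the first order
approximation and on Steklov smoothing.

For elliptic problems in a bounded domain, the sharp $L_2$-estimate was obtained
by duality by Griso \cite{Gr} for scalar equations and by Suslina \cite{Su2} for
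the systems considered here. Shen and Zhuge \cite{ShZhu} found a shorter
argument, which uses flux correctors and needs no whole-space results; see also
\cite[Chapter~3]{Sh}. These papers do not track the spectral parameter.

The parabolic estimates in a bounded domain are due to Meshkova and Suslina
\cite{MSu1}. They integrate the resolvent along a contour, and so they need
approximations of $(\cA_\eps-\zeta I)^{-1}$ for complex $\zeta$, with the right
dependence on $\zeta$ at infinity. These come from the long paper \cite{Su3},
which rests on the whole-space theory and analyzes a boundary layer term for
each boundary condition separately. The contour method was extended to lower
order terms in \cite{MSu2}. Meshkova \cite{M} applied it in $\R^d$ with the
contour rescaled by $1/t$, again quoting \cite{Su3}. Wang \cite{W1,W2} studied
complex resolvents by means of Dirichlet correctors and, for H\"older
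coefficients, obtained heat kernel estimates by Laplace inversion. The direct
method of Geng and Shen \cite{GeSh} allows time-dependent coefficients and
gives estimates in norms integrated over time.

\subsection*{0.3. Main results.}
We give a new proof of the main estimates of \cite{MSu1}:
\begin{align}
\label{0.1}
\|e^{-\cA_\eps t}-e^{-\cA^0t}\|_{L_2(\cO)\to L_2(\cO)}
&\le C\eps(t+\eps^2)^{-1/2}e^{-ct},\\
\label{0.2}
\|e^{-\cA_\eps t}-e^{-\cA^0t}-\eps\cK(t;\eps)\|_{L_2(\cO)\to H^1(\cO)}
&\le C(\eps^{1/2}t^{-3/4}+\eps t^{-1})e^{-ct},\\
\label{0.3}
\|e^{-\cA_\eps t}-e^{-\cA^0t}-\eps\cK(t;\eps)\|_{L_2(\cO)\to H^1(\cO')}
&\le C(1+\delta^{-1})\eps t^{-1}e^{-ct}.
\end{align}
Here $t>0$, the corrector $\cK(t;\eps)$ is the one used in \cite{MSu1}, and
$\cO'$ is a subdomain at distance $\delta>0$ from $\partial\cO$. The rate $c$ is
any positive number strictly below a common lower bound for the nonzero
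eigenvalues of the two operators. We also prove the corresponding estimates for
the fluxes. The precise statement is Theorem~\ref{main}, in which $\eps$ need
not be small. We do not revisit the supplementary parts of \cite{MSu1}, on the
removal of the smoothing operator and on nonhomogeneous equations.

\subsection*{0.4. Method.}
Suppose for simplicity that $t\le1$, and put $X=(I+t\cA_\eps)^{-1}$,
$Y=(I+t\cA^0)^{-1}$. Then
\[
e^{-\cA_\eps t}=XF(X),\qquad e^{-\cA^0t}=YF(Y),\qquad F(x)=x^{-1}e^{1-1/x}.
\]
The function $F$ is smooth on $[0,1]$ and does not depend on $t$, so
$\|F(X)-F(Y)\|\le C\|X-Y\|$ with an absolute constant. If $J$ denotes the
operation of adding the corrector, then
\[
e^{-\cA_\eps t}-Je^{-\cA^0t}=(X-JY)F(Y)+X\bigl(F(X)-F(Y)\bigr).
\]
Thus every parabolic estimate follows from an estimate of the resolvent at the
one real point $-1/t$.

At that point the problem is symmetric and coercive. We prove one inequality,
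\eqref{key}, for the error $\bw$ of the first order approximation. Testing it
with $\bw$ gives the $H^1$-estimate. Testing it with the solution itself gives
the sharp $L_2$-estimate, and testing it with $\chi^2\bw$, for a cut-off $\chi$,
gives the interior estimate. The proof uses no contour integrals, complex
spectral parameter, whole-space results, boundary layer problems or flux
correctors.

Several ingredients are known. Inequality \eqref{key} is a version, with a
parameter, of the key inequality of \cite{ShZhu}, and its use for the $L_2$- and
interior estimates follows \cite{Gr,Su2,ShZhu}. Placing a boundary cut-off under
the smoothing operator is a device from \cite[Chapter~3]{Sh}. Lemma~\ref{steklov}
localizes estimates of \cite{ZhPas1}. Lemma~\ref{cancel}, which replaces flux
correctors, adapts a property of the Steklov average stated in
\cite[Lemma~4.2]{Pas}. The operator Lipschitz bound for smooth functions is
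classical \cite{AP}, and the spectral scale $1/t$ appears in \cite{M}. What we
add is the reduction of the parabolic problem to one real resolvent, and the
short elliptic argument that this reduction permits. No homogenization error
estimate is quoted: the outside facts we use are the standard ones listed in
\S1.

\subsection*{0.5. Plan of the paper.}
The operators are defined in \S1. Four elementary lemmas are proved in \S2. The
resolvent is approximated in \S3 and the exponential in \S4.

\subsection*{0.6. Notation.}
We write $\D=(D_1,\dots,D_d)=-i\nabla$. The norm of $L_2(E)$ is
$\|\cdot\|_E$, for scalar, vector and matrix functions alike. Without a
subscript, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\cO)$, and $\|\cdot\|$
also denotes the norm of an operator in a Hilbert space. The inner product in
$\C^n$ is $\langle\cdot,\cdot\rangle$, and $1_E$ is the indicator of $E$.
Functions on $\R^d$ are restricted to $\cO$ without a change of notation. For a
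periodic function $\Phi$ we put $\Phi^\eps(\x)=\Phi(\x/\eps)$.

\section*{\S 1. The operator $\cA_\eps$ and its effective operator}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}

\subsection*{1.1. Assumptions.}
Let $\Gamma\subset\R^d$ be a lattice with basis
$\mathbf a_1,\dots,\mathbf a_d$. Put
$\Omega=\{\sum_jz_j\mathbf a_j:|z_j|<1/2\}$ and
$r=\frac12\operatorname{diam}\Omega$. Then $\Omega=-\Omega$, and $|\z|<r$ for
$\z\in\Omega$.

Let $g$ be a measurable $\Gamma$-periodic Hermitian $(m\times m)$-matrix function
with $g>0$ and $g,g^{-1}\in L_\infty$. Let $b(\D)=\sum_lb_lD_l$ with constant
complex $(m\times n)$-matrices $b_l$, $m\ge n$, such that
\[
\alpha_0|\bxi|^2\mathbf 1_n\le b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^2\mathbf 1_n,
\qquad\bxi\in\R^d,\qquad 0<\alpha_0\le\alpha_1.
\]
Let $\cO\subset\R^d$ be a bounded $C^{1,1}$ domain. In the Dirichlet case put
$V=H^1_0(\cO;\C^n)$. In the Neumann case put $V=H^1(\cO;\C^n)$ and assume, as in
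\cite{MSu1}, that $\operatorname{rank}b(\bxi)=n$ for all nonzero $\bxi\in\C^d$.
In both cases
\begin{equation}\label{garding}
\|\D\bv\|^2\le\mathfrak C\bigl(\|b(\D)\bv\|^2+\|\bv\|^2\bigr),\qquad\bv\in V.
\end{equation}
For $H^1_0$ this follows from Plancherel's theorem with
$\mathfrak C=\alpha_0^{-1}$. For $H^1$ it is the coercivity theorem
\cite[\S3.7, Theorem~7.8]{Ne}. The operator $\cA_\eps$ is generated in
$L_2(\cO;\C^n)$ by the closed nonnegative form
$(g^\eps b(\D)\bu,b(\D)\bv)$ on $V$.

From now on, $C$ stands for constants that depend only on
\begin{equation}\label{data}
d,\ m,\ \alpha_0,\ \alpha_1,\ \|g\|_{L_\infty},\ \|g^{-1}\|_{L_\infty},\
\mathfrak C,\ \text{the lattice }\Gamma,\ \text{and the domain }\cO.
\end{equation}

\subsection*{1.2. The effective operator.}
Let the $(n\times m)$-matrix function $\Lambda\in H^1_{\rm loc}(\R^d)$ be the
$\Gamma$-periodic solution with zero mean of the cell problem
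\begin{equation}\label{cell}
b(\D)^*\widetilde g=0,\qquad\widetilde g:=g\,(b(\D)\Lambda+\mathbf 1_m).
\end{equation}
By the Lax--Milgram lemma it exists, and $\|\Lambda\|_{H^1(\Omega)}\le C$. The
effective matrix $g^0=|\Omega|^{-1}\int_\Omega\widetilde g\,d\x$ is Hermitian, and
$\|g^{-1}\|_{L_\infty}^{-1}\mathbf 1_m\le g^0\le\|g\|_{L_\infty}\mathbf 1_m$ by the
Voigt--Reuss bounds \cite[Chapter~3, Theorem~1.5]{BSu}. The operator $\cA^0$ is
generated by the form $(g^0b(\D)\bu,b(\D)\bv)$ on $V$. Regularity theory for
strongly elliptic systems with constant coefficients \cite[Chapter~4]{McL} gives
\begin{equation}\label{H2}
\|\bu\|_{H^2(\cO)}\le C\bigl(\|\cA^0\bu\|+\|\bu\|\bigr),
\qquad\bu\in\operatorname{Dom}\cA^0.
\end{equation}
We also fix a linear extension operator $P_\cO$ that is bounded from $H^j(\cO)$
to $H^j(\R^d)$ for $j=1,2$, with norms depending only on $\cO$
\cite[Chapter~VI]{St}.

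\subsection*{1.3. The kernel and the spectral gap.}
The operators $\cA_\eps$ and $\cA^0$ have the same kernel
$Z=\{\bv\in V:b(\D)\bv=0\}$. Hence $\cH=L_2(\cO;\C^n)\ominus Z$ reduces both of
them. Let $\cP$ be the orthogonal projection onto $\cH$; in the Dirichlet case
$\cP=I$. Let $\mu\ge0$ be any number such that
\begin{equation}\label{gap}
\cA_\eps\ge\mu I\quad\text{and}\quad\cA^0\ge\mu I\quad\text{on }\cH.
\end{equation}
By \eqref{garding} and Rellich's theorem, $\|b(\D)\bv\|^2\ge\nu\|\bv\|^2$ on
$V\cap\cH$ for some $\nu>0$. So the positive number
$\mu=\nu\|g^{-1}\|_{L_\infty}^{-1}$ is admissible for every $\eps$.

\section*{\S 2. Preliminaries. Averages over a cell}
\setcounter{section}{2}\setcounter{equation}{0}\setcounter{theorem}{0}

\subsection*{2.1. The Steklov smoothing.}
Put
\[
(S_\eps\bpsi)(\x)=|\eps\Omega|^{-1}\int_{\x+\eps\Omega}\bpsi(\y)\,d\y,
\qquad M_\eps\bpsi=\bigl(S_\eps|\bpsi|^2\bigr)^{1/2}.
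\]
The operator $S_\eps$ commutes with derivatives and maps $L_2(\R^d)$ into
$L_\infty(\R^d)$. In particular, $S_\eps\bpsi$ is bounded and Lipschitz for
$\bpsi\in H^1(\R^d)$. For a measurable set $E\subset\R^d$ and for $j\ge1$, let
\[
E^+=\{\x:\dist(\x,E)<r\eps\},\qquad
B_j=\{\x\in\R^d:\dist(\x,\partial\cO)\le jr\eps\}.
\]
Then $E+\eps\Omega\subset E^+$, $B_j^+\subset B_{j+1}$, and
$(\cO\setminus B_{j+1})^+\subset\cO\setminus B_j$.

\begin{lemma}\label{steklov}
Let $\Phi$ be $\Gamma$-periodic and square integrable on $\Omega$. Then
\begin{align}
\label{S1}
\|\Phi^\eps S_\eps\bpsi\|_E\le\bigl\||\Phi^\eps|M_\eps\bpsi\bigr\|_E
&\le|\Omega|^{-1/2}\|\Phi\|_\Omega\|\bpsi\|_{E^+},&&\bpsi\in L_2(\R^d),\\
\label{S2}
\|\bpsi-S_\eps\bpsi\|_E&\le r\eps\|\D\bpsi\|_{E^+},&&\bpsi\in H^1(\R^d).
\end{align}
\end{lemma}

\begin{proof}
We have $|S_\eps\bpsi|\le M_\eps\bpsi$. By Fubini's theorem,
$\int_E|\Phi^\eps|^2S_\eps|\bpsi|^2\le\int_{E^+}|\bpsi|^2S_\eps|\Phi^\eps|^2$, and
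$S_\eps|\Phi^\eps|^2$ is the constant $|\Omega|^{-1}\|\Phi\|_\Omega^2$. This gives
\eqref{S1}. For \eqref{S2}, average the identity
$\bpsi(\x+\eps\z)-\bpsi(\x)=\eps\int_0^1(\z\cdot\nabla)\bpsi(\x+\sigma\eps\z)\,d\sigma$
over $\z\in\Omega$ and use Minkowski's inequality.
\end{proof}

\subsection*{2.2. The corrector and its flux.}
For $\bpsi\in H^1(\R^d;\C^m)$ define
\[
L_\eps\bpsi=\eps\Lambda^\eps S_\eps\bpsi,\qquad
\cR_\eps\bpsi=g^\eps\bigl(\bpsi+b(\D)L_\eps\bpsi\bigr)-\widetilde g^{\,\eps}S_\eps\bpsi.
\]

\begin{lemma}\label{corr}
We have $L_\eps\bpsi\in H^1(\R^d;\C^n)$, and
\begin{gather}
\label{L}
\|L_\eps\bpsi\|_E\le C\eps\|\bpsi\|_{E^+},\qquad
\|\D L_\eps\bpsi\|_E\le C\bigl(\|\bpsi\|_{E^+}+\eps\|\D\bpsi\|_{E^+}\bigr),\\
\label{R}
\|\cR_\eps\bpsi\|_E\le C\eps\|\D\bpsi\|_{E^+}.
\end{gather}
\end{lemma}

\begin{proof}
The product rule gives
$D_lL_\eps\bpsi=(D_l\Lambda)^\eps S_\eps\bpsi+\eps\Lambda^\eps S_\eps D_l\bpsi$.
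By the definition of $\widetilde g$, it follows that
$\cR_\eps\bpsi=g^\eps(\bpsi-S_\eps\bpsi)+\eps g^\eps\sum_lb_l\Lambda^\eps S_\eps D_l\bpsi$.
Now apply Lemma~\ref{steklov}.
\end{proof}

The next lemma is the only place where the cell equation enters an error
estimate.

\begin{lemma}\label{cancel}
Let $\bpsi\in H^1(\R^d;\C^m)$ vanish outside $\cO\setminus B_2$, and let
$\bv\in H^1(\cO;\C^n)$. Then, with $\D\bv$ extended by zero outside $\cO$,
\[
\bigl|\bigl((\widetilde g^{\,\eps}-g^0)S_\eps\bpsi,\,b(\D)\bv\bigr)\bigr|
\le C\eps\int_{\R^d}|\D\bpsi|\,M_\eps(\D\bv)\,d\y.
\]
\end{lemma}

\begin{proof}
Put $h=\widetilde g-g^0$. Then $h$ has zero mean, $\|h\|_\Omega\le C$, and
$b(\D)^*h^\eps=0$ in $\R^d$ by \eqref{cell}. The function $S_\eps\bpsi$ is
Lipschitz and compactly supported in $\cO$. Hence
$b(\D)^*(h^\eps S_\eps\bpsi)=\sum_lb_l^*h^\eps S_\eps D_l\bpsi\in L_2$, and we
may integrate by parts without boundary terms. By Fubini's theorem,
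\[
\bigl(h^\eps S_\eps\bpsi,b(\D)\bv\bigr)
=\sum_l\int_{\cO\setminus B_2}|\eps\Omega|^{-1}\int_{\y+\eps\Omega}
\bigl\langle b_l^*h^\eps(\x)D_l\bpsi(\y),\bv(\x)\bigr\rangle\,d\x\,d\y.
\]
Each cell $\y+\eps\Omega$ here lies in $\cO$, and $h^\eps$ has zero mean on it.
So in the inner integral we may subtract from $\bv$ its mean over the cell. By
the Cauchy--Schwarz and Poincar\'e inequalities on the cell, the inner average
is then at most $C\eps|D_l\bpsi(\y)|\,M_\eps(\D\bv)(\y)$ in modulus.
\end{proof}

\subsection*{2.3. The boundary strip.}
We recall a standard inequality with its proof.

\begin{lemma}\label{strip}
For $\phi\in H^1(\R^d)$ and all $\eps>0$ we have
$\|\phi\|_{B_5}^2\le C\eps\|\phi\|_{\R^d}\|\D\phi\|_{\R^d}$.
\end{lemma}

\begin{proof}
The boundary $\partial\cO$ lies in the union of finitely many graphs
$x_d=\gamma(\x')$ of Lipschitz functions on $\R^{d-1}$, each in its own
orthonormal coordinates. So $B_5$ is covered by the corresponding sets
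$\{|x_d-\gamma(\x')|\le C\eps\}$. Integrate the inequality
$|\phi(\x',x_d)|^2\le2\int_\R|\phi\,\partial_d\phi|(\x',\sigma)\,d\sigma$ over
each of these sets and apply the Cauchy--Schwarz inequality.
\end{proof}

\section*{\S 3. Approximation of the resolvent at a real point}
\setcounter{section}{3}\setcounter{equation}{0}\setcounter{theorem}{0}

\subsection*{3.1. Statement of the result.}
Let $\eps>0$ and $0<\tau\le1$. Put
\[
\eta=\eps/\tau,\qquad X=(I+\tau^2\cA_\eps)^{-1},\qquad Y=(I+\tau^2\cA^0)^{-1},
\]
and, for $\bu,\bv\in V$,
\[
q[\bu,\bv]=(\bu,\bv)+\tau^2(g^\eps b(\D)\bu,b(\D)\bv),\qquad
\tn{\bv}=\|\bv\|+\tau\|\D\bv\|.
\]
Since $\tau\le1$, we have $\tau\|\bv\|_{H^1(\cO)}\le\tn{\bv}$, and \eqref{garding}
gives $\tn{\bv}^2\le Cq[\bv,\bv]$. The same holds with $g^0$ in place of $g^\eps$.
Together with \eqref{H2} and the identity $\tau^2\cA^0Y=I-Y$, this yields
\begin{equation}\label{apriori}
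\tn{X\f}+\tn{Y\f}+\tau^2\|Y\f\|_{H^2(\cO)}\le C\|\f\|,\qquad\f\in L_2(\cO;\C^n).
\end{equation}
The first order approximation associated with $\bu\in H^2(\cO;\C^n)$ is
\[
J\bu=\bu+L_\eps b(\D)P_\cO\bu .
\]

\begin{theorem}\label{res}
Under the assumptions of \S{\rm1}, for all $\eps>0$ and $0<\tau\le1$,
\begin{align}
\label{res1}
\|X-Y\|&\le C\min\{1,\eta\},\\
\label{res2}
\|X-JY\|_{L_2(\cO)\to H^1(\cO)}&\le C\tau^{-1}(\eta^{1/2}+\eta).
\end{align}
If $\cO'\subset\cO$ is a subdomain with $\delta=\dist(\cO',\partial\cO)>0$, then
\begin{equation}\label{res3}
\|X-JY\|_{L_2(\cO)\to H^1(\cO')}\le C\eta(\tau^{-1}+\delta^{-1}).
\end{equation}
\end{theorem}

The proof occupies the rest of the section. Fix $\f$ with $\|\f\|\le1$, and put
\[
\bu_\eps=X\f,\qquad\bu_0=Y\f,\qquad\widetilde\bu_0=P_\cO\bu_0,\qquad
\bp=b(\D)\widetilde\bu_0 .
\]
By \eqref{apriori} and Lemma~\ref{strip}, applied to $\D\widetilde\bu_0$,
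\begin{equation}\label{p}
\eps\|\bp\|_{\R^d}+\tau\eps\|\D\bp\|_{\R^d}\le C\eta,\qquad
\tau\|\D\widetilde\bu_0\|_{B_5}+\tau\|\bp\|_{B_5}\le C\eta^{1/2}.
\end{equation}

\subsection*{3.2. The cut-off.}
Let
$\theta(\x)=\min\bigl\{1,\bigl((r\eps)^{-1}\dist(\x,\R^d\setminus\cO)-2\bigr)_+\bigr\}$
and $\bpsi=\theta\bp$. Then $\bpsi$ vanishes outside $\cO\setminus B_2$ and equals
$\bp$ on $\cO\setminus B_3$. Moreover,
\begin{equation}\label{psi}
\begin{gathered}
|\bpsi|,\,|\bp-\bpsi|\le|\bp|\ \text{ in }\R^d,\qquad
|\bp-\bpsi|\le1_{B_3}|\bp|\ \text{ in }\cO^+,\\
\eps|\D\bpsi|,\,\eps|\D(\bp-\bpsi)|\le\eps|\D\bp|+r^{-1}1_{B_3}|\bp|\ \text{ in }\R^d.
\end{gathered}
\end{equation}
From \eqref{L}, \eqref{p} and \eqref{psi} we obtain
\begin{equation}\label{Lpsi}
\|L_\eps\bpsi\|\le C\eta,\qquad
\tau\|\D L_\eps\bpsi\|_{B_4}+\tn{L_\eps(\bp-\bpsi)}\le C(\eta^{1/2}+\eta).
\end{equation}
The function $L_\eps\bpsi$ is compactly supported in $\cO$. Therefore, for either
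boundary condition,
\[
\bw:=\bu_\eps-\bu_0-L_\eps\bpsi\in V.
\]
The error we have to estimate is
\begin{equation}\label{compare}
\bu_\eps-J\bu_0=\bw-L_\eps(\bp-\bpsi),
\end{equation}
and the last term vanishes on $\cO\setminus B_4$.

\subsection*{3.3. The basic inequality.}
\begin{lemma}
For every $\bv\in V$,
\begin{equation}\label{key}
|q[\bw,\bv]|\le C\bigl(\eta\,\tn{\bv}+\eta^{1/2}\tau\|\D\bv\|_{\cO\cap B_4}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $q[\bu_\eps,\bv]=(\f,\bv)=(\bu_0,\bv)+\tau^2(g^0\bp,b(\D)\bv)$, we have
\begin{equation}\label{identity}
\begin{split}
-q[\bw,\bv]&=(L_\eps\bpsi,\bv)
+\tau^2\bigl(g^\eps(\bp+b(\D)L_\eps\bpsi)-g^0\bp,\,b(\D)\bv\bigr)\\
&=(L_\eps\bpsi,\bv)+\tau^2(\be,b(\D)\bv)
+\tau^2\bigl((\widetilde g^{\,\eps}-g^0)S_\eps\bpsi,\,b(\D)\bv\bigr),
\end{split}
\end{equation}
where
\[
\be=(g^\eps-g^0)(\bp-\bpsi)+\cR_\eps\bpsi+g^0(S_\eps\bpsi-\bpsi).
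\]
We bound the three terms in the last line of \eqref{identity}. The first is at
most $C\eta\|\bv\|$ by \eqref{Lpsi}.

For the second, \eqref{S2} and \eqref{R} give
$\|\be\|_E\le C(\|\bp-\bpsi\|_E+\eps\|\D\bpsi\|_{E^+})$ for $E\subset\cO$. Take
$E=\cO\setminus B_4$, so that $\bpsi=\bp$ on $E^+$, and then take
$E=\cO\cap B_4$. By \eqref{p} and \eqref{psi},
\[
\tau\|\be\|_{\cO\setminus B_4}\le C\eta,\qquad
\tau\|\be\|_{\cO\cap B_4}\le C(\eta^{1/2}+\eta).
\]
So the second term is bounded by the right-hand side of \eqref{key}.

For the third, use Lemma~\ref{cancel}, the last line of \eqref{psi}, and
\eqref{S1} with $\Phi=1$. The term is at most
\[
C\tau^2\bigl(\eps\|\D\bp\|_{\R^d}\|\D\bv\|+\|\bp\|_{B_3}\|\D\bv\|_{\cO\cap B_4}\bigr),
\]
and \eqref{p} completes the proof.
\end{proof}

\subsection*{3.4. Proof of Theorem \ref{res}.}
We test \eqref{key} with three functions.

\smallskip
\emph{The $H^1$-estimate.} Taking $\bv=\bw$ gives
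\begin{equation}\label{energy}
\tn{\bw}\le C(\eta^{1/2}+\eta).
\end{equation}
With \eqref{Lpsi} and \eqref{compare}, this proves \eqref{res2}.

\smallskip
\emph{The $L_2$-estimate.} Take $\bv=\bu_\eps=\bw+\bu_0+L_\eps\bpsi$. We have
$\tn{\bu_\eps}\le C$ by \eqref{apriori}, and
$\tau\|\D\bu_\eps\|_{\cO\cap B_4}\le C(\eta^{1/2}+\eta)$ by \eqref{energy},
\eqref{p} and \eqref{Lpsi}. The form $q$ is Hermitian, so
$q[\bw,\bu_\eps]=(\bw,\f)$. Hence
\[
|((X-Y)\f,\f)|\le|q[\bw,\bu_\eps]|+\|L_\eps\bpsi\|\le C(\eta+\eta^{3/2}).
\]
As $X-Y$ is selfadjoint, it follows that $\|X-Y\|\le C(\eta+\eta^{3/2})$. Also
$\|X-Y\|\le1$, because $0\le X,Y\le I$. This proves \eqref{res1}. As a
consequence,
\begin{equation}\label{wL2}
\|\bw\|\le\|X-Y\|+\|L_\eps\bpsi\|\le C\eta.
\end{equation}

\smallskip
\emph{The interior estimate.} If $\delta<8r\eps$, then
$\tau^{-1}=\eta/\eps<8r\eta/\delta$. Since $\eta^{1/2}\le1+\eta$, estimate
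\eqref{res3} then follows from \eqref{res2}.

Let $\delta\ge8r\eps$, and put
$\chi(\x)=\min\{1,(2\delta^{-1}\dist(\x,\partial\cO)-1)_+\}$. Then $\chi=0$ on
$B_4$, $\chi=1$ on $\cO'$, and $|\D\chi|\le2/\delta$. Write
$\beta=\sum_lb_lD_l\chi$. The product rule gives
\[
\chi\,b(\D)\bw=b(\D)(\chi\bw)-\beta\bw,\qquad
b(\D)(\chi^2\bw)=\chi\bigl(b(\D)(\chi\bw)+\beta\bw\bigr),
\]
and therefore
\[
q[\chi\bw,\chi\bw]=\operatorname{Re}q[\bw,\chi^2\bw]+\tau^2(g^\eps\beta\bw,\beta\bw).
\]
Take $\bv=\chi^2\bw\in V$ in \eqref{key}. The strip term vanishes, and
$\tn{\chi^2\bw}\le\tn{\chi\bw}+2\tau\delta^{-1}\|\bw\|$. Using \eqref{wL2}, we get
\[
\tn{\chi\bw}^2\le C\eta\bigl(\tn{\chi\bw}+\tau\delta^{-1}\eta\bigr)
+C\tau^2\delta^{-2}\eta^2 .
\]
Thus $\tn{\chi\bw}\le C\eta(1+\tau\delta^{-1})$. On $\cO'\subset\cO\setminus B_4$
we have $\chi\bw=\bu_\eps-J\bu_0$ by \eqref{compare}, so \eqref{res3} follows.
\qed

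\section*{\S 4. Approximation of the exponential $e^{-\cA_\eps t}$}
\setcounter{section}{4}\setcounter{equation}{0}\setcounter{theorem}{0}

\subsection*{4.1. The exponential as a function of one resolvent.}
For $t>0$ let
\begin{equation}\label{ks}
k=\lceil t\rceil\le1+t,\qquad s=t/k\in(0,1].
\end{equation}
When $t\le1$, we simply have $k=1$ and $s=t$.

\begin{lemma}\label{transfer}
Let $A_1,A_2$ be selfadjoint operators in a Hilbert space with $A_j\ge\mu I$,
$\mu\ge0$. Put $X_j=(I+sA_j)^{-1}$ and $W_j=(I+sA_j)e^{-A_jt}$. Then
\[
\|W_j\|\le e^{\mu(2-t)},\qquad
\|W_1-W_2\|\le C_0\,k\,e^{\mu(2-t)}\|X_1-X_2\|,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The formula
$e^{i\xi X_1}-e^{i\xi X_2}=i\int_0^\xi e^{i\sigma X_1}(X_1-X_2)e^{i(\xi-\sigma)X_2}\,d\sigma$
shows that $\|e^{i\xi X_1}-e^{i\xi X_2}\|\le|\xi|\,\|X_1-X_2\|$. For
$\Phi\in C_0^\infty(\R)$, write
$\Phi(x)=\int\widehat\Phi(\xi)e^{i\xi x}\,d\xi$. Then
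\begin{equation}\label{lip}
\|\Phi(X_1)-\Phi(X_2)\|\le\|X_1-X_2\|\int_\R|\xi\,\widehat\Phi(\xi)|\,d\xi .
\end{equation}
Fix $F,G\in C_0^\infty(\R)$ with $G(x)=e^{1-1/x}$ and $F(x)=x^{-1}e^{1-1/x}$ for
$0<x\le1$. This is possible because all derivatives of these two expressions
tend to zero as $x\downarrow0$. By the spectral theorem, $G(X_j)=e^{-sA_j}$ and
$F(X_j)=(I+sA_j)e^{-sA_j}$. Hence
\[
W_j=F(X_j)G(X_j)^{k-1},\qquad\|F(X_j)\|\le1,\qquad\|G(X_j)\|\le e^{-\mu s}.
\]
Since $e^{-\mu s(k-2)}\le e^{\mu(2-t)}$, the bound for $W_j$ follows. To estimate
$W_1-W_2$, replace the $k$ factors one at a time. Each of the resulting $k$
products contains one difference, to which \eqref{lip} applies. Its other
factors are contractions, and at least $k-2$ of them have norm at most
$e^{-\mu s}$.
\end{proof}

\subsection*{4.2. The main theorem.}
The corrector of \cite{MSu1} is
\[
\cK(t;\eps)=\Lambda^\eps S_\eps b(\D)P_\cO\,e^{-\cA^0t}\cP,\qquad t>0.
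\]
Denote the errors of approximation of the exponential and of the flux by
\begin{align*}
\mathcal E(t;\eps)&=e^{-\cA_\eps t}-e^{-\cA^0t}-\eps\cK(t;\eps),\\
\mathcal F(t;\eps)&=g^\eps b(\D)e^{-\cA_\eps t}
-\widetilde g^{\,\eps}S_\eps b(\D)P_\cO\,e^{-\cA^0t}\cP .
\end{align*}

\begin{theorem}\label{main}
Let the assumptions of \S{\rm1} hold, with either boundary condition. Let
$\eps>0$, let $\mu\ge0$ satisfy \eqref{gap}, and put
$\omega(t)=(1+t)^2e^{\mu(2-t)}$.

\noindent$1^\circ$. For $t\ge0$,
\[
\|e^{-\cA_\eps t}-e^{-\cA^0t}\|_{L_2(\cO)\to L_2(\cO)}
\le C\eps(t+\eps^2)^{-1/2}\,\omega(t).
\]

\noindent$2^\circ$. For $t>0$,
\[
\|\mathcal E(t;\eps)\|_{L_2(\cO)\to H^1(\cO)}
+\|\mathcal F(t;\eps)\|_{L_2(\cO)\to L_2(\cO)}
\le C\bigl(\eps^{1/2}t^{-3/4}+\eps t^{-1}\bigr)\omega(t).
\]

\noindent$3^\circ$. For $t>0$ and every subdomain $\cO'\subset\cO$ with
$\delta=\dist(\cO',\partial\cO)>0$,
\[
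\|\mathcal E(t;\eps)\|_{L_2(\cO)\to H^1(\cO')}
+\|\mathcal F(t;\eps)\|_{L_2(\cO)\to L_2(\cO')}
\le C\eps\bigl(t^{-1}+\delta^{-1}t^{-1/2}\bigr)\omega(t).
\]
The constant $C$ depends only on the data \eqref{data}.
\end{theorem}

\begin{proof}
The case $t=0$ is trivial. For $t>0$, define $k$ and $s$ by \eqref{ks}, and use
the notation of \S3 with $\tau=s^{1/2}$, so that $\eta=\eps s^{-1/2}$. Put
\[
U_\eps=(I+s\cA_\eps)e^{-\cA_\eps t}\cP,\qquad U_0=(I+s\cA^0)e^{-\cA^0t}\cP,
\qquad\kappa=e^{\mu(2-t)}.
\]
Apply Lemma~\ref{transfer} to the parts of $\cA_\eps$ and $\cA^0$ in $\cH$. In
view of \eqref{res1}, it gives
\begin{equation}\label{U}
\|U_0\|\le\kappa,\qquad\|U_\eps-U_0\|\le Ck\kappa\min\{1,\eta\}.
\end{equation}
We have $e^{-\cA_\eps t}\cP=XU_\eps$ and $e^{-\cA^0t}\cP=YU_0$. On $Z$, both
exponentials act as the identity and $b(\D)$ vanishes. Consequently,
\begin{align}
\label{id1}
e^{-\cA_\eps t}-e^{-\cA^0t}&=(X-Y)U_0+X(U_\eps-U_0),\\
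\label{id2}
\mathcal E(t;\eps)&=(X-JY)U_0+X(U_\eps-U_0),\\
\label{id3}
\mathcal F(t;\eps)&=g^\eps b(\D)\mathcal E(t;\eps)+\cR_\eps b(\D)P_\cO YU_0 .
\end{align}

By \eqref{res1} and \eqref{U}, the norm of \eqref{id1} is at most
\[
Ck\kappa\min\{1,\eta\}\le Ck^{3/2}\kappa\min\{1,\eps t^{-1/2}\}
\le C\eps(t+\eps^2)^{-1/2}\omega(t).
\]
This proves $1^\circ$.

By \eqref{apriori} and \eqref{U}, the $(L_2\to H^1)$-norm of the last term in
\eqref{id2} is at most $Ck\kappa\tau^{-1}\eta=Ck\kappa\eps s^{-1}$. By \eqref{R}
and \eqref{apriori}, the $(L_2\to L_2)$-norm of the last term in \eqref{id3} is at
most $C\kappa\eps s^{-1}$. The term $(X-JY)U_0$ is covered by \eqref{res2} and
\eqref{res3}. So the left-hand sides in $2^\circ$ and $3^\circ$ are at most
\[
Ck\kappa\bigl(\eps^{1/2}s^{-3/4}+\eps s^{-1}\bigr)\quad\text{and}\quad
Ck\kappa\eps\bigl(s^{-1}+\delta^{-1}s^{-1/2}\bigr),
\]
respectively. It remains to substitute $s=t/k$ and to use
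$k^2\kappa\le\omega(t)$.
\end{proof}

\begin{remark}
If $0<c<\mu$, then $(1+t)^{1/2}\omega(t)\le C(c,\mu)e^{-ct}$. Hence
Theorem~\ref{main} implies \eqref{0.1}--\eqref{0.3} and their analogues for the
fluxes. For $t\ge\eps^2$, the term $\eps t^{-1}$ in \eqref{0.2} is dominated by
$\eps^{1/2}t^{-3/4}$. Take for $\mu$ the lower bound denoted in \cite{MSu1} by
$c_*$ (Dirichlet case) or $c_\flat$ (Neumann case), and take $c=\mu/2$. This
gives Theorems 3.2, 3.3, 3.13, 7.2, 7.3 and 7.12 of that paper (numbered as in
the arXiv version), with the same dependence of the constants on the data. For
the Dirichlet problem, the finer dependence on $t$ in $3^\circ$ was obtained in
\cite{MSu2}.
\end{remark}

\end{document}
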